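\documentclass[11pt, letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\newtheorem{defn}[lemma]{Definition}
\newtheorem*{introthm}{Theorem \ref{main}}
\newtheorem*{introcor}{Corollary \ref{homology}}

\newcommand{\Hh}{{\mathbb H}}
\newcommand{\Hb}{\overline{\mathbb H}{}^3}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cL}{{\mathcal L}}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\numberwithin{equation}{section}

\title{Nearly independent surfaces and normalizers of lattices in PSL$(2,\mathbb{C})$}
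\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
We give a short proof of the theorem of Agol, Cheetham-West and Minsky that a torsion-free non-arithmetic lattice in $\PSL(2,\C)$ is the automorphism group of arbitrarily deep sublattices. Omnipotence and geodesic counting are replaced by the separability of one subgroup and a dimension count. The same argument applies to every lattice, cocompact or not, arithmetic or not, with or without torsion.
\end{abstract}
\maketitle

\section{Introduction}

\noindent Mostow--Prasad rigidity identifies the automorphism group of a lattice in $G=\Isom(\Hh^3)$ with its normalizer in $G$. Bridson--Reid (Theorem 4.4 \cite{BR}) showed that profinite rigidity passes from a lattice in $\PSL(2,\C)$ to its normalizer, so it is useful to know which lattices are normalizers of which. Agol--Cheetham-West--Minsky (Theorems 4.1 and 4.2 \cite{ACM}) proved that if $\Gamma<\PSL(2,\C)$ is a torsion-free non-arithmetic lattice, then every finite-index subgroup of $\Gamma$ contains a lattice whose orientation-preserving automorphism group is $\Gamma$. Belolipetsky--Cheetham-West \cite{BCW} extended this to torsion-free arithmetic lattices.

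\medbreak\noindent Both proofs have two stages. First, the asymptotic counts of closed geodesics and of common perpendiculars give a geodesic that no symmetry preserves. Then the orders of its translates in a finite quotient are prescribed. This second stage is omnipotence, obtained from Wise's Malnormal Special Quotient Theorem \cite{Wise} or from a theorem of Shepherd \cite{Shepherd}.

\medbreak\noindent In this note we dispense with both stages. Starting from one closed quasi-Fuchsian surface and the separability of one subgroup, we prove

\begin{introthm}
Let $\Gamma$ be a lattice in $G=\Isom(\Hh^3)$ and $\Delta<\Gamma$ a finite-index subgroup. There is a lattice $\Theta<\Delta$ with $N_G(\Theta)=\Gamma$. In particular, if $\Gamma<\PSL(2,\C)$, then $\Aut^+(\Theta)=\Aut(\Theta)=\Gamma$.
\end{introthm}

\noindent Here $\Aut^+$ is the group of orientation-preserving automorphisms. The theorem contains Theorems 4.1 and 4.2 of \cite{ACM}, as well as the three-dimensional case of the normalizer theorem of \cite{BCW}.

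\medbreak\noindent The idea is to count dimensions. Lift the surface to a finite cover $\Hh^3/A$ of $\Hh^3/\Gamma$, and let $\phi\colon A\to\Z$ be the dual class. A larger lattice $\Lambda$ produces $[\Lambda:A]$ translates of $\phi$, and at most half of them come from $\Gamma$. We choose $A$ so that the translates span a space of dimension greater than $[\Lambda:A]/2$. The $\Gamma$-translates cannot span this space, so their common kernel modulo a large integer is normalized by $\Gamma$ and not by $\Lambda$. The same count recovers the homological theorem of \cite{ACM}:

\begin{introcor}
A finite-volume hyperbolic $3$-manifold $M$ has a characteristic finite cover $M'$ such that every lift of every non-trivial isometry of $M$ acts non-trivially on $H_1(M';\Q)$.
\end{introcor}

\noindent The separability we use is a consequence of the virtual specialness theorems of Agol and Wise, so the proof still rests on their work, as do \cite{ACM} and \cite{BCW}. Several other ideas are borrowed. Detecting an unwanted symmetry by the conjugates of one element is the plan of \cite{ACM}, and the reduction to finitely many larger lattices is used in \cite{BCW}. Obtaining homology from a separable hypersurface goes back to Millson \cite{Millson}. The crossing numbers of Section~\ref{surfaces} form the usual cocycle of an almost invariant set (see \cite{Sageev}). Reading a dimension off the diagonal of an equivariant projection is familiar from $L^2$-approximation \cite{Luck}, \cite{BG}.

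\section{Separability and surface subgroups}

\begin{defn}
A subgroup $P<\Gamma$ is {\bf separable} if every finite subset of $\Gamma\setminus P$ is disjoint from some finite-index subgroup of $\Gamma$ that contains $P$.
\end{defn}

\noindent We quote two theorems. They are usually stated for torsion-free lattices in $\PSL(2,\C)$. Every lattice in $G$ has such a subgroup of finite index, and both statements pass to finite extensions (for the first, see Lemma 1.1 \cite{Scott}).

\begin{theorem}[Section 9 \cite{Agol}, \cite{Wise}]\label{lerf}
Every finitely generated subgroup of a lattice in $G$ is separable.
\end{theorem}

\begin{theorem}[\cite{KM}, \cite{MZ}, \cite{BaC}; see Theorem 1.1 \cite{CF}]\label{qf}
Every lattice in $G$ contains a quasi-Fuchsian subgroup $H\cong\pi_1(\Sigma)$, where $\Sigma$ is a closed orientable surface of genus at least $2$.
\end{theorem}

\noindent Write $\Hb=\Hh^3\cup S^2_\infty$. The limit set of such an $H$ is a Jordan curve $C$, and $(\Hb\setminus C)/H\cong\Sigma\times[-1,1]$. Let $Y$, $Z_+$ and $Z_-$ be the preimages of $\Sigma\times\{0\}$, $\Sigma\times(0,1]$ and $\Sigma\times[-1,0)$. These sets are $H$-invariant, $Y/H$ is compact, and $Z_\pm$ are disjoint open sets, each containing one component of $S^2_\infty\setminus C$.

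\medbreak\noindent Recall that the normalizer of a lattice in $G$ is again a lattice. We also need the following classical fact (see also Proposition 3.1 \cite{BCW}).

\begin{lemma}[\cite{Wang}]\label{finite}
A lattice $\Gamma<G$ is contained in only finitely many lattices.
\end{lemma}
\begin{proof}
The covolumes of lattices in $G$ have a positive lower bound \cite{KaM}. So there is an $n$ with $[\Lambda:\Gamma]\le n$ for every lattice $\Lambda$ containing $\Gamma$. Then $\Gamma_0<\Lambda<N_G(\Gamma_0)$ for some subgroup $\Gamma_0<\Gamma$ of index at most $n!$. There are finitely many such $\Gamma_0$, and each has finite index in its normalizer.
\end{proof}

\section{Nearly independent surfaces}\label{surfaces}

\noindent Fix a lattice $\Gamma<G$, and let $\cL$ be the finite set of lattices containing it. Take $H<\Gamma$ and $C,Y,Z_\pm$ as above, and fix a point $o\in Y$. For $g\in G$, put $\theta(g)=1$ if $go\in Z_+$ and $\theta(g)=0$ otherwise. Since $Z_+$ is $H$-invariant, the \emph{crossing number}
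\[
c(Hg,s)=\theta(gs)-\theta(g)\in\{-1,0,1\}\qquad(g,s\in G)
\]
depends only on $s$ and the coset $Hg$. It satisfies
\begin{equation}\label{cross}
c(Hg,ss')=c(Hg,s)+c(Hgs,s').
\end{equation}
If $c(Hg,s)\neq0$, the geodesic segment $g[o,so]$ meets $Y$. Since $Y/H$ is compact and lattices act properly, for given $s$ and $\Lambda\in\cL$ this happens for only finitely many cosets $Hg\subset\Lambda$. So all sums below are finite.

\begin{lemma}\label{pingpong}
There is an element $y\in\Gamma$ such that $P=\langle H,y\rangle$ has the following properties.
\begin{enumerate}
\item $c(H,y)=1$, and $c(Hp,y)=0$ for all $p\in P\setminus H$.
\item If $\Lambda\in\cL$ and $g\in\Lambda\setminus P$, the set of cosets $\{Pgp: p\in P\}$ is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Klein's ping-pong argument. For $\Lambda\in\cL$, the stabilizer $S_\Lambda$ of $C$ in $\Lambda$ contains $H$ and acts properly discontinuously on $\Hb\setminus C$. Choose points $\xi_\pm\in Z_\pm\cap S^2_\infty$ which, for each $S_\Lambda$, have trivial stabilizers and distinct orbits. Choose open neighborhoods $B_\pm\subset Z_\pm$ of these points so small that $B=B_+\cup B_-$ satisfies
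\[
B\cap S_\Lambda o=\emptyset,\qquad B\cap hB=\emptyset\qquad\text{for all }\Lambda\in\cL,\ h\in S_\Lambda\setminus\{1\}.
\]
The pairs of fixed points of loxodromic elements of $\Gamma$ are dense in $S^2_\infty\times S^2_\infty$. Taking a high power of a suitable one, we get $y\in\Gamma$ such that $y^n$ maps $\Hb\setminus B$ into $B_+$ for all $n>0$, and into $B_-$ for all $n<0$.

Fix $\Lambda\in\cL$ and consider a reduced word
\[
p=h_0y^{n_1}h_1\cdots y^{n_r}h_r\qquad(r\geq1,\ \ n_i\neq0,\ \ h_i\in S_\Lambda,\ \ h_1,\dots,h_{r-1}\neq1).
\]
Applying its letters to $o$ in turn shows that $po\in h_0B_\pm$, where the sign is that of $n_1$. Hence $po\neq o$. Therefore $\langle S_\Lambda,y\rangle=S_\Lambda*\langle y\rangle$, and $P=H*\langle y\rangle$.

(1) If $p\in P\setminus H$, then $h_0\in H$ preserves $Z_\pm$, so $\theta(p)=1$ exactly when $n_1>0$. On $H$ we have $\theta=0$. Thus $c(H,y)=1$. For $p\in P\setminus H$, right multiplication by $y$ preserves the sign of $n_1$ unless $p=h_0y^{-1}$, and in that case $\theta(p)=\theta(py)=0$.

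(2) Suppose that $g\in\Lambda$ and that the set is finite. Then $gH_0g^{-1}<P$ for some finite-index subgroup $H_0<H$. A closed surface group is neither cyclic nor a non-trivial free product. By Kurosh's theorem, then, $gH_0g^{-1}<pHp^{-1}$ for some $p\in P$. Put $h=p^{-1}g$. Comparing limit sets gives $hC\subset C$, and so $hC=C$ because both are Jordan curves. Thus $h\in S_\Lambda$. Since $Ph=Pg$, finiteness also gives $hy^nh^{-1}\in P$ for some $n>0$. By uniqueness of reduced words in $S_\Lambda*\langle y\rangle$, this forces $h\in H$. Hence $g\in P$.
\end{proof}

\begin{prop}\label{rank}
There are a finite-index subgroup $A<\Gamma$ and a homomorphism $\phi\colon A\to\Z$ with the following property. Let $\Lambda\in\cL\setminus\{\Gamma\}$, and let $K$ be a finite-index normal subgroup of $\Lambda$ contained in $A$. Then there are $k\in K$ and $t\in\Lambda$ such that
\[
\phi(\gamma k\gamma^{-1})=0\ \text{ for all }\gamma\in\Gamma,\qquad\phi(tkt^{-1})\neq0.
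\]
\end{prop}

\begin{proof}
\emph{The cover.} Let $E$ be the finite set of cosets $Hg$ that lie in some member of $\cL$, do not lie in $P$, and have $c(Hg,y)\neq0$. Put $m=|E|$ and $d=4m^2+1$. For each $Hg\in E$, Lemma~\ref{pingpong}(2) gives $p_1,\dots,p_d\in P$ with $gp_ip_j^{-1}g^{-1}\notin P$ for $i\neq j$. By Theorem~\ref{lerf}, some finite-index subgroup $A<\Gamma$ contains $P$ and none of these finitely many elements. Thus
\begin{equation}\label{long}
\text{for each }Hg\in E,\text{ there are at least $d$ distinct cosets }Agp\text{ with }p\in P.
\end{equation}
Define $\phi(a)=\sum_{Hg\subset A}c(Hg,a)$ for $a\in A$. This is a homomorphism by \eqref{cross}.

\medbreak\noindent\emph{The translates of $\phi$.} Given $\Lambda$ and $K$, let $X=A\backslash\Lambda$. The group $\Lambda$ acts transitively on $X$ from the right, and $K$ acts trivially. For $s\in\Lambda$, define $b_s\in\Z^X$ by
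\[
b_s(x)=\sum_{Hg\subset x}c(Hg,s).
\]
By \eqref{cross},
\begin{equation}\label{cocycle}
b_{ss'}(x)=b_s(x)+b_{s'}(xs).
\end{equation}
So $k\mapsto b_k$ is a homomorphism $K\to\Z^X$. For $k\in K$ and $t\in\Lambda$, applying \eqref{cocycle} to both sides of $(tkt^{-1})t=tk$ gives $b_{tkt^{-1}}(x)=b_k(xt)$. In particular,
\begin{equation}\label{translate}
b_k(At)=\phi(tkt^{-1}),
\end{equation}
and the span $U\subset\R^X$ of the vectors $b_k$, $k\in K$, is $\Lambda$-invariant.

\medbreak\noindent\emph{The dimension count.} Give $\R^X$ the standard inner product. The orthogonal projection $\Pi$ onto $U^\perp$ commutes with $\Lambda$. Its diagonal entries are therefore all equal, and taking the trace shows that their value is $\tau=\dim U^\perp/|X|$. Let $w=\Pi\delta_A$, where $\delta_A$ is the indicator function of the point $A\in X$. Then
\[
w(A)=\tau,\qquad\|w\|\leq1,\qquad w(xa)=w(x)\ \text{ for all }x\in X,\ a\in A.
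\]
By \eqref{long}, this gives $|w(Ag)|\leq1/\sqrt d$ for every $Hg\in E$ contained in $\Lambda$.

Since $w$ is $A$-invariant, \eqref{cocycle} shows that $a\mapsto\langle b_a,w\rangle$ is a homomorphism $A\to\R$. It vanishes on the finite-index subgroup $K$, because $w\in U^\perp$, and so it vanishes identically. Evaluating at $y$ and using Lemma~\ref{pingpong}(1), we obtain
\[
0=\langle b_y,w\rangle=\sum_{Hg\subset\Lambda}c(Hg,y)\,w(Ag)\ \geq\ \tau-\frac{m}{\sqrt d}\ >\ \tau-\frac12 .
\]
Hence
\[
\dim U=(1-\tau)|X|>\tfrac12[\Lambda:A]\geq[\Gamma:A].
\]
The group $\{b_k:k\in K\}<\Z^X$ has rank $\dim U$, so restriction to the subset $A\backslash\Gamma$ of $X$ is not injective on it. Thus some $b_k\neq0$ vanishes on $A\backslash\Gamma$. By \eqref{translate}, this is the assertion.
\end{proof}

\section{Normalizers of lattices in PSL$(2,\C)$}

\begin{theorem}\label{main}
Let $\Gamma$ be a lattice in $G=\Isom(\Hh^3)$ and $\Delta<\Gamma$ a finite-index subgroup. There is a lattice $\Theta<\Delta$ with $N_G(\Theta)=\Gamma$. In particular, if $\Gamma<\PSL(2,\C)$, then $\Aut^+(\Theta)=\Aut(\Theta)=\Gamma$.
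\end{theorem}

\begin{proof}
Take $A$ and $\phi$ from Proposition~\ref{rank}. For each $\Lambda\in\cL\setminus\{\Gamma\}$, apply the proposition to the normal core of $A\cap\Delta$ in $\Lambda$, obtaining elements $k_\Lambda$ and $t_\Lambda$. Choose a positive integer $q$ larger than all the numbers $|\phi(t_\Lambda k_\Lambda t_\Lambda^{-1})|$, and set
\[
A_q=\{a\in A\cap\Delta:\ \phi(a)\equiv0\bmod q\},\qquad\Theta=\bigcap_{\gamma\in\Gamma}\gamma^{-1}A_q\gamma .
\]
Then $\Theta$ is a finite-index normal subgroup of $\Gamma$ contained in $\Delta$, so $N_G(\Theta)\in\cL$. For each $\Lambda\in\cL\setminus\{\Gamma\}$ we have $k_\Lambda\in\Theta$ and $t_\Lambda k_\Lambda t_\Lambda^{-1}\notin\Theta$, so $N_G(\Theta)\neq\Lambda$. Hence $N_G(\Theta)=\Gamma$. The last statement follows from Mostow--Prasad rigidity.
\end{proof}

\begin{cor}\label{homology}
A finite-volume hyperbolic $3$-manifold $M$ has a characteristic finite cover $M'$ such that every lift of every non-trivial isometry of $M$ acts non-trivially on $H_1(M';\Q)$.
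\end{cor}

\begin{proof}
Write $M=\Hh^3/\Gamma$ and take $A,\phi$ from Proposition~\ref{rank}. The normal core $K$ of $A$ in $N_G(\Gamma)=\Aut(\Gamma)$ is characteristic in $\Gamma$. Put $M'=\Hh^3/K$. A lift of a non-trivial isometry is induced by some $f\in N_G(\Gamma)\setminus\Gamma$. Apply the proposition to $\Lambda=\langle\Gamma,f\rangle$, and write $t=\gamma f^j$ with $\gamma\in\Gamma$. The homomorphism $u\mapsto\phi(\gamma u\gamma^{-1})$ on $K$ vanishes at $k$ and not at $f^jkf^{-j}$. So $f$ acts non-trivially on $H_1(K;\Q)$.
\end{proof}

\section{Remarks}

\noindent Separability and a surface subgroup do not by themselves force the conclusion. In $\pi_1(\Sigma)\times\Z$ every finitely generated subgroup is separable \cite{Scott}, yet the central factor normalizes every subgroup of $\pi_1(\Sigma)\times2\Z$. Hyperbolic geometry excludes this behavior through Lemma~\ref{pingpong}(2).

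\medbreak\noindent The integer $d$ in Proposition~\ref{rank} can be taken as large as we like. So for any $\varepsilon>0$ there is a cover in which the $[\Lambda:A]$ translates of the surface span a space of dimension at least $(1-\varepsilon)[\Lambda:A]$. This is the sense in which they are nearly independent.

\medbreak\noindent Theorem~\ref{lerf} is applied only to $P$, which is geometrically finite by the Klein--Maskit combination theorem. The Bianchi groups contain cocompact Fuchsian subgroups, and their geometrically finite subgroups are separable by Agol--Long--Reid \cite{ALR}. For lattices commensurable with them, the proof therefore needs no special cube complexes. This suggests the following.

\begin{question}
Can Theorem~\ref{main} be proved for all lattices without the virtual specialness theorems?
\end{question}

\end{document}
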